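# Smooth Fictitious Play in Stochastic Games: Exact Convergence, a Sharp Threshold and Unobserved Actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baudin and Laraki (2022b) extended smooth fictitious play to ergodic discounted stochastic games with unknown payoffs and transitions. In zero-sum games they proved convergence up to an error proportional to the rate $\beta$ at which continuation payoffs are updated. We show that this error is zero when $\beta\le (1-\delta)/(10(1+\log(1/\kappa)))$, where $\delta$ is the discount factor and $\kappa$ bounds the frequency of every state from below. Convergence then holds at a polynomial rate. A threshold is necessary: for every $\beta>0$, we construct a four-state zero-sum game in which the procedure cycles forever with positive probability. The same games show that the order $1/\log(1/\kappa)$ cannot be improved. With a vanishing regularization, the procedure converges to exact stationary Nash equilibria in both zero-sum and identical-interest games. Finally, we give a rule that needs no tuning and no observation of the other players' actions, and whose played strategies converge almost surely to exact equilibria in both classes.

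## 1 Introduction

Fictitious play (FP) asks each player of a repeated game to best respond to the empirical frequencies of the others' actions (Brown, 1951). These frequencies approach the Nash equilibria in zero-sum games (Robinson, 1951) and in identical-interest games (Monderer and Shapley, 1996). Smooth fictitious play adds a concave regularizer to the payoffs (Fudenberg and Levine, 1995). It converges to regularized equilibria in the same two classes (Hofbauer and Sandholm, 2002).

In a stochastic game (Shapley, 1953), the players must also estimate the value of the next state. Leslie et al. (2020), Sayin et al. (2022) and Baudin and Laraki (2022a) therefore coupled FP with an update of continuation payoffs. Baudin and Laraki (2022b), hereafter BL, gave a smooth and model-free version. Its continuation payoffs move by steps $\beta/(n+1)$, on the same timescale as the beliefs, and $\beta=1$ is plain time averaging. BL proved convergence to regularized equilibria in identical-interest games. In zero-sum games they obtained only $D\beta$-approximate regularized equilibria, for a constant $D$ that depends on the game.

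Is this error real, or does it come from the proof?

The answer depends on $\beta$. The belief at a state is revised only when that state is visited, so it can become outdated while the continuation payoffs keep moving. We show that the resulting delay is at most of order $\log(1/\kappa)$ in logarithmic time. When $\beta$ is small compared with the inverse of this delay, convergence is exact. Otherwise, outdated beliefs can sustain a cycle.

BL also asked for a rate of convergence, for a vanishing regularization, for a rule that does not observe the opponents' actions, and for last-iterate convergence. Donmez et al. (2026) recently answered the last two questions in both classes, up to an error proportional to a fixed exploration rate. We remove that error as well.

**Contributions**

- In zero-sum games, the procedure of BL converges exactly, at a polynomial rate, for every constant $\beta$ below an explicit threshold (Theorem 3.2).
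- No constant $\beta$ works in all zero-sum games, and the threshold has the right order in $\kappa$ (Theorem 3.3).
- With a vanishing regularization, the procedure reaches exact stationary Nash equilibria in both classes (Theorems 3.1 and 3.2).
- A single payoff-based rule has almost sure last-iterate convergence to exact equilibria in both classes (Theorem 3.4).

**Outline** Section 2 sets the notation. Section 3 defines the procedures and states the results. Section 4 introduces the deterministic system behind the convergence proofs and sketches the arguments. Section 5 compares the results with earlier work. Complete proofs are in the appendices.

## 2 Preliminaries

**Stochastic games** A game has finite sets of states $S$, players $I$ and actions $A^i$. It has rewards $r^i_s(a)$, transitions $P_{ss'}(a)$ and a discount factor $\delta\in(0,1)$. Rewards and transitions are extended multilinearly to mixed actions.

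**Main Restrictions** We consider *identical-interest* games, for which we set $\sigma^i=1$ for all $i$, and two-player *zero-sum* games, for which we set $\sigma^1=1$ and $\sigma^2=-1$. In both cases $r^i=\sigma^i r$ with $r=r^1$.

A game is *$\kappa$-ergodic* if there is $T$ such that the expected number of visits to each state in the next $T$ stages is at least $\kappa T$. This must hold from every initial state and for every history-dependent choice of actions. A game is *ergodic* if it is $\kappa$-ergodic for some $\kappa>0$. This covers games in which every state has positive probability after $T$ stages, however the actions are chosen. We write
$$\Lambda=1+\log(1/\kappa),\qquad \beta^\star=\frac{1-\delta}{10\Lambda}.$$

**Game Form** Let $\mathcal F_n$ be the history up to and including the state $s_n$. Given $\mathcal F_n$, the players draw their actions $a^i_n$ independently. Given $\mathcal F_n$ and $a_n$, the next state has law $P_{s_n}(a_n)$, and player $i$ receives a reward $R^i_n$ with mean $r^i_{s_n}(a_n)$ and uniformly bounded variance.

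**Strategies** For a stationary profile $x$, let $U^i_s(x)$ be the expectation of $(1-\delta)\sum_n\delta^nR^i_n$ starting from $s$. Define
$$\operatorname{gap}(x)=\max_{i,s,y^i}\ \big[U^i_s(y^i,x^{-i})-U^i_s(x)\big].$$
The stationary Nash equilibria are the zeros of this continuous function.

**Regularizer** Each player has a regularizer $h^i$ and a smooth best-response
$$\operatorname{sbr}^i_\epsilon(q)=\arg\max_{y\in\Delta(A^i)}\ \langle y,q\rangle+\epsilon h^i(y).$$
We assume throughout:

**(H1)** $h^i:\Delta(A^i)\to[0,1]$ is continuous and strongly concave, and $\operatorname{sbr}^i_\epsilon(q)$ has full support for all $q$ and all $\epsilon>0$.

After scaling, the Shannon entropy and the Tsallis regularizer $\sum_a\sqrt{y(a)}$ satisfy (H1).

**Auxiliary game** For $u\in\mathbb R^S$, let
$$f_{s,u}(x)=(1-\delta)r_s(x)+\delta\sum_{s'}P_{ss'}(x)u_{s'},\qquad h(x)=\sum_i\sigma^ih^i(x^i),\qquad F^\epsilon_{s,u}=f_{s,u}+\epsilon h .$$

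**Definition 2.1.** A stationary profile $x$ is an *$\epsilon$-regularized equilibrium with continuation payoff $u$* if two conditions hold for every $s$. First, $u_s=F^\epsilon_{s,u}(x_s)$. Second, $x_s$ is a Nash equilibrium of the one-shot game with payoffs $\sigma^iF^\epsilon_{s,u}$.

For $\epsilon=0$ these are the stationary Nash equilibria (Fink, 1964). In a zero-sum game, $u\mapsto(\operatorname{val}F^\epsilon_{s,u})_s$ is a $\delta$-contraction. The continuation payoff is therefore its fixed point $v^\epsilon$, and $\|v^\epsilon-v^{\epsilon'}\|\le|\epsilon-\epsilon'|/(1-\delta)$. For $\epsilon>0$, the equilibrium $x^\epsilon$ is unique by strict concavity.

Norms are sup norms. Constants in $O(\cdot)$ may depend on the game and on the sample path.

## 3 Smooth Fictitious Play in Stochastic Games (Learning Procedures)

**Smooth fictitious play with observed actions** Let $N_{s,n}$ be the number of visits to $s$ before stage $n$, and let $x_{s,n}$ be the profile of empirical action frequencies at these visits. Let $\hat f_{s,n}$ be $f_{s,u_n}$ with $r$ and $P$ replaced by their empirical means. These quantities take arbitrary fixed values before the first sample. With $\gamma_n=\beta_n/(n+1)$, the procedure is
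$$
\left\{\begin{aligned}
&b^i_{s,n}=\operatorname{sbr}^i_{\epsilon_n}\big(\sigma^i\hat f_{s,n}(\cdot,x^{-i}_{s,n})\big),\qquad a^i_n\sim b^i_{s_n,n},\\
&u_{s,n+1}=u_{s,n}+\gamma_n\big(\hat f_{s,n}(x_{s,n})+\epsilon_nh(x_{s,n})-u_{s,n}\big)\quad\text{for all }s .
\end{aligned}\right.\tag{MFP}
$$
For constant $\beta_n$ and $\epsilon_n$, this is the procedure of BL. As in their analysis, the players share their initial values and estimates, up to the sign $\sigma^i$, so one vector $u_n$ describes all of them. We call (SFP) the version with a known model, where $\hat f_{s,n}=f_{s,u_n}$.

**Update rates** We use two hypotheses.

**(H2)** The sequences $\beta_n$ and $\epsilon_n$ are positive and nonincreasing, $\sum_n\gamma_n=\infty$, and $\epsilon_n\ge c(n+1)^{-1/10}$ for some $c>0$.

**(H3)** For every $B$ there is $c_B>0$ such that $\prod_i\operatorname{sbr}^i_{\epsilon_n}(q^i)(a^i)\ge c_B(n+1)^{-1/5}$ for all $n$ and $a$, whenever all $\|q^i\|\le B$.

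Hypothesis (H3) holds for constant $\epsilon_n$ by compactness. It holds for the Shannon entropy when $\epsilon_n\log n\to\infty$. For the Tsallis regularizer, the first-order conditions give each action a probability at least of order $\epsilon_n^2$, so (H3) holds with $\epsilon_n=(n+1)^{-1/(10|I|)}$.

**Theorem 3.1 (Convergence in identical-interest games).** *In an ergodic identical-interest game, let all players follow (SFP) or (MFP) under (H2) and (H3). Almost surely, $u_n$ converges to some $u_\infty$, and every limit point of $x_n$ is a $(\lim\epsilon_n)$-regularized equilibrium with continuation payoff $u_\infty$. In particular, if $\epsilon_n\to0$, then $x_n$ converges to the set of stationary Nash equilibria.*

The case of constant $\beta_n$ and $\epsilon_n$ is due to BL. For zero-sum games, call a bounded positive sequence $\varphi_n$ an *admissible rate* if, for large $n$,
$$\varphi_{n+1}\ge\Big(1-\frac{1-\delta}{2}\gamma_n\Big)\varphi_n\qquad\text{and}\qquad\epsilon_n-\epsilon_{n+1}=O(\gamma_n\varphi_n).$$

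**Theorem 3.2 (Convergence in zero-sum games).** *In a $\kappa$-ergodic zero-sum game, let both players follow (SFP) or (MFP) under (H2) and (H3). Suppose that $\beta_n\le\beta^\star$ for large $n$. Almost surely, for every admissible rate,*
$$
\begin{gathered}
\|u_n-v^{\epsilon_n}\|=O(\varphi_n),\qquad \operatorname{gap}(x_n)=O(\varphi_n+\epsilon_n),\\
\|x_n-x^{\epsilon_n}\|+\|b_n-x^{\epsilon_n}\|=O\big(\sqrt{\varphi_n/\epsilon_n}\big).
\end{gathered}\tag{1}
$$
*In particular:*

- *(a) If $\beta_n=\beta\le\beta^\star$ and $\epsilon_n=\epsilon$, then $\|u_n-v^\epsilon\|=O(n^{-\beta(1-\delta)/2})$. The beliefs $x_n$ and the played strategies $b_n$ converge to $x^\epsilon$ at rate $O(n^{-\beta(1-\delta)/4})$.*
- *(b) If $\beta_n=\beta\le\beta^\star$ and $\epsilon_n=(n+1)^{-1/20}$ with the Tsallis regularizer, then $\operatorname{gap}(x_n)=O(n^{-\beta(1-\delta)/2})$.*
- *(c) If $\beta_n=\epsilon_n=(\log(n+3))^{-1/2}$ with the Shannon entropy, then $x_n$ and $b_n$ converge to the set of stationary Nash equilibria in every ergodic zero-sum game.*

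Part (a) replaces the error $D\beta$ of BL by zero. Its exponent for $u_n$ is within a factor two of the best possible: with one state and one action, $u_n-v^\epsilon$ is of order $n^{-\beta(1-\delta)}$. The next result shows that a condition on $\beta$ cannot be avoided.

**Theorem 3.3 (Non-convergence in zero-sum games).** *Fix regularizers on two actions satisfying (H1). Fix positive nonincreasing sequences $\epsilon_n$ and $\beta_n$ with $\beta=\lim\beta_n>0$. There is a zero-sum game with four states, two actions per player, noiseless rewards and positive transition probabilities in which the following event has positive probability, under (SFP) and under (MFP), from any initial values.*

*The sequence $u_n$ does not converge, and $x_n$ converges neither to a point nor to the set of stationary Nash equilibria.*

*If $\beta\le10^{-5}$, the game can be chosen $\kappa$-ergodic with $\delta=198/199$ and $\beta\Lambda\le501$.*

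**Remark 1.** For $\delta=198/199$, convergence is guaranteed when $\beta\Lambda\le1/1990$ and can fail when $\beta\Lambda\le501$. The critical rate is thus of order $1/\log(1/\kappa)$. Moreover, for constant $\epsilon$ and under (H2), the procedure converges almost surely in *every* ergodic zero-sum game if and only if $\beta_n\to0$.

**Smooth fictitious play with unobserved actions** Now each player observes only the states, its own actions and its own rewards. The players need not share initial values or reward noise. Set
$$\epsilon_n=(\log(n+3))^{-2},\qquad\beta_n=(\log(n+3))^{-1/2}.$$
Player $i$ keeps a stationary strategy $x^i_n$ and a vector $u^i_n$. Let $q^i_{s,n}(a^i)$ be the average of $(1-\delta)R^i_k+\delta u^i_{s_{k+1},n}$ over the stages $k\in[n-n^{3/4},n)$ with $s_k=s$ and $a^i_k=a^i$. Set it to $0$ if there is no such stage. Let $\alpha_{s,n}=1/N_{s,n+1}$ if $s_n=s$, and $\alpha_{s,n}=0$ otherwise. The payoff-based procedure is
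$$
\left\{\begin{aligned}
&\pi^i_{s,n}=(1-\epsilon_n^2)\,x^i_{s,n}+\epsilon_n^2\operatorname{Unif}(A^i),\qquad a^i_n\sim\pi^i_{s_n,n},\\
&x^i_{s,n+1}=x^i_{s,n}+\alpha_{s,n}\big(\operatorname{sbr}^i_{\epsilon_n}(q^i_{s,n})-x^i_{s,n}\big),\\
&u^i_{s,n+1}=u^i_{s,n}+\gamma_n\big(\langle x^i_{s,n},q^i_{s,n}\rangle-u^i_{s,n}\big).
\end{aligned}\right.\tag{PFP}
$$
It uses neither $\kappa$, nor the number of players, nor the class of the game.

**Theorem 3.4 (Last-iterate convergence with unobserved actions).** *In an ergodic game that is zero-sum or identical-interest, let all players follow (PFP). Then the played strategies $\pi_n$ converge almost surely to the set of stationary Nash equilibria. In the zero-sum case, $\operatorname{gap}(\pi_n)=O((\log n)^{-2})$ almost surely.*

## 4 Perturbed Smooth Best-Response in Stochastic Games (Deterministic Dynamics)

We do not pass to a continuous-time limit. Instead, we show that almost every sample path of our procedures yields a solution of one deterministic system.

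Fix a sequence of states with $\liminf_n N_{s,n}/n\ge\kappa>0$ for all $s$, and a bounded nonnegative sequence $\xi_n$. A *solution with error $\xi_n$* is a sequence $(x_n,u_n,b_n)$, with $u_n$ bounded, such that for large $n$ and all $s,i$,
$$
\left\{\begin{aligned}
&b^i_{s,n}=\operatorname{sbr}^i_{\epsilon_n}\big(\sigma^if_{s,u_n}(\cdot,x^{-i}_{s,n})+O(\epsilon_n\xi_n)\big),\\
&x_{s,n+1}=x_{s,n}+\alpha_{s,n}(b_{s,n}-x_{s,n}),\\
&u_{s,n+1}=u_{s,n}+\gamma_n\big(F^{\epsilon_n}_{s,u_n}(x_{s,n})-u_{s,n}+O(\xi_n)\big).
\end{aligned}\right.\tag{SBR}
$$

**Theorem 4.1.** *Assume (H2), and consider a solution of (SBR) with error $\xi_n$.*

- *(i) In an identical-interest game, if $\sum_n\xi_n/n<\infty$, then the conclusions of Theorem 3.1 hold.*
- *(ii) In a zero-sum game, if $\beta_n\le\beta^\star$ for large $n$, then (1) holds for every admissible rate with $\xi_n=O(\varphi_n)$.*

*Sketch of the proof.* Part (i) adapts the monotonicity argument of Baudin and Laraki (2022a,b). A decreasing regularization only adds a summable perturbation to it.

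For part (ii), BL bound the motion of $u_n$ by a constant times $\gamma_n$, which is the origin of their error $D\beta$. But $u_n$ slows down near equilibrium. Its speed is controlled by its distance to $v^{\epsilon_n}$ and by the duality gaps of the auxiliary games. In turn, a move of $u$ at stage $k$ enters the duality gap at stage $n$ with weight about $\min(1,k/(\kappa n))$. Summed against $1/k$, these weights give $\Lambda$. The two estimates form a contraction when $\beta\le\beta^\star$. ∎

*Sketch of the proof of Theorem 3.3.* At one state, the best responses push the continuation payoff down when it is high and up when it is low. If the beliefs there stay frozen, the payoff overshoots to the opposite side. A second state holds a delayed copy of this payoff. A third state sends the play to the first two only when the copy is far from equilibrium. The beliefs are therefore refreshed at the two extremes and stay frozen in between. ∎

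## 5 More on the Related Works

**Fictitious play in stochastic games** The combination of the duality gap with Shapley's contraction comes from Leslie et al. (2020), building on Harris (1998). Sayin et al. (2022) prove exact convergence of a related FP in zero-sum games, with continuation payoffs on a slower timescale. Baudin and Laraki (2022a) prove exact convergence in identical-interest games with a known model, directly in discrete time. We know of no earlier exact convergence result or counterexample for the zero-sum procedure of BL with constant $\beta$. Vanishing smoothing in repeated games was studied by Benaïm and Faure (2013).

**Payoff-based learning in both classes** The closest work to Theorem 3.4 is Donmez et al. (2026). Their rule also has an actor and two critics. It reaches approximate equilibria, assuming that all transition probabilities are positive and that the reward noise has finite support. We obtain exact equilibria under ergodicity and bounded variance. The actor update goes back to Leslie and Collins (2006). Ding et al. (2022) give a gradient method for both classes under richer feedback. To our knowledge, Theorem 3.4 is the first almost sure convergence to exact equilibria in both classes by one rule that uses only payoff feedback along a single trajectory.

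**Rates in zero-sum games** Sayin et al. (2021) and Chen et al. (2023) analyze payoff-based smooth best responses in zero-sum games. The latter use coupled Lyapunov inequalities, as we do in Appendix A.3, for a procedure with nested loops. Mirror descent methods designed for this class have last-iterate rates (Cai et al., 2023), now $\tilde O(n^{-1/4})$ (Zhang, 2026). These are faster than ours, and we claim no improvement on them. Our rates concern fictitious play and a rule that also works in identical-interest games.

**Cycles of policy iteration** Van der Wal (1978) showed that simultaneous policy iteration can cycle in zero-sum games. The overshoot in Appendix C is the same phenomenon. Our construction makes the players' own choices produce the required delays, in an ergodic game and for arbitrarily small $\beta$.

## 6 Conclusion

In zero-sum stochastic games, smooth fictitious play on a single timescale converges exactly below a threshold of order $1/\log(1/\kappa)$ and can cycle above it. Letting the parameters vanish slowly gives exact equilibria in both classes, even when actions are not observed.

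Three questions remain. We do not know whether the factor $1-\delta$ in the threshold is needed. We have no rate in identical-interest games. We also do not treat infinite action sets.

## A Convergence of perturbed smooth best-response in identical-interest and zero-sum stochastic games

This appendix proves Theorem 4.1. All recursions are taken for $n\ge n_0$, where $n_0$ is large enough that $\gamma_n\le1$ and $N_{s,n}\ge\kappa n/1.01$. Thus $\alpha_{s,n}=O(1/n)$. Also, $\sum_n\alpha_{s,n}=\infty$, since every state is visited infinitely often.

### A.1 Properties of the smooth best-response and of the Nash gap

**Lemma A.1.** *There are $c,C>0$ such that, for $b=\operatorname{sbr}^i_\epsilon(q)$ and all $y,q'$,*
$$\langle b-y,q\rangle+\epsilon\big(h^i(b)-h^i(y)\big)\ge c\,\epsilon\|b-y\|^2,\qquad\|b-\operatorname{sbr}^i_\epsilon(q')\|\le C\|q-q'\|/\epsilon .$$

*Proof.* The first inequality is the quadratic growth of a strongly concave function around its maximizer. Write it for $q$ and for $q'$, each at the other's maximizer, and add. This gives the second inequality. ∎

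**Lemma A.2.** *Suppose that for every $s$, $|f_{s,u}(x_s)-u_s|\le t$, and that no player gains more than $t$ by deviating from $x_s$ in the game $(\sigma^if_{s,u})_i$. Then $\operatorname{gap}(x)\le3t/(1-\delta)$.*

*Proof.* Bellman operators are monotone $\delta$-contractions. The evaluation operator of $x$ gives $U^i_s(x)\ge\sigma^iu_s-t/(1-\delta)$. The optimality operator of player $i$ against $x^{-i}$ gives $U^i_s(y^i,x^{-i})\le\sigma^iu_s+2t/(1-\delta)$. ∎

### A.2 Convergence in identical-interest games

Define $e_{s,n}=F^{\epsilon_n}_{s,u_n}(x_{s,n})-u_{s,n}$ and
$$g_s(x,u,\epsilon)=\sum_i\Big[\max_{y^i}F^\epsilon_{s,u}(y^i,x^{-i})-F^\epsilon_{s,u}(x)\Big]\ge0,\qquad g_{s,n}=g_s(x_{s,n},u_n,\epsilon_n).$$

**Lemma A.3.** *There is a summable sequence $\zeta_n\ge0$ such that*
$$e_{s,n+1}\ge(1-\gamma_n)e_{s,n}+\delta\gamma_n\sum_{s'}P_{ss'}(x_{s,n+1})e_{s',n}+\alpha_{s,n}g_{s,n}-\zeta_n .\tag{2}$$

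*Proof.* Write $F=F^{\epsilon_n}_{s,u_n}$. Multilinearity of $f$ and concavity of each $h^i$ give
$$F(x_{s,n+1})\ge F(x_{s,n})+\alpha_{s,n}\sum_i\big[F(b^i_{s,n},x^{-i}_{s,n})-F(x_{s,n})\big]-O(n^{-2}).$$
Each $b^i_{s,n}$ maximizes $F(\cdot,x^{-i}_{s,n})$ up to $O(\xi_n)$, so the sum is at least $g_{s,n}-O(\xi_n)$.

Replacing $(u_n,\epsilon_n)$ by $(u_{n+1},\epsilon_{n+1})$ changes $F(x_{s,n+1})$ by
$$\delta\sum_{s'}P_{ss'}(x_{s,n+1})(u_{s',n+1}-u_{s',n})+O(\epsilon_n-\epsilon_{n+1}).$$
Finally, $u_{n+1}-u_n=\gamma_ne_n+O(\xi_n/n)$. So (2) holds with $\zeta_n=C(n^{-2}+\xi_n/n+\epsilon_n-\epsilon_{n+1})$. ∎

*Proof of Theorem 4.1(i).* **Convergence of payoffs.** Let $m_n=\max_s\max(0,-e_{s,n})$. By (2),
$$m_{n+1}\le(1-(1-\delta)\gamma_n)m_n+\zeta_n,$$
so $\sum_n\gamma_nm_n<\infty$. The increments of the bounded sequence $u_{s,n}$ equal $\gamma_ne_{s,n}$ up to a summable error, and their negative parts are summable. Hence $\sum_n\gamma_n|e_{s,n}|<\infty$, and $u_n$ converges to some $u_\infty$.

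Now (2) shows that $e_{s,n+1}-e_{s,n}\ge\alpha_{s,n}g_{s,n}$ up to a summable error. Since $e_{s,n}$ is bounded, it converges, and $\sum_n\alpha_{s,n}g_{s,n}<\infty$. The limit of $e_{s,n}$ is $0$ because $\sum_n\gamma_n=\infty$.

**Convergence of actions.** Suppose that $g_{s,n}\ge2c>0$ for infinitely many $n$. The function $g_s$ is uniformly continuous on bounded sets, $(u_n,\epsilon_n)$ converges, and $\|x_{s,k+1}-x_{s,k}\|\le\alpha_{s,k}$. So there is $c'>0$ such that, for each such large $n$, we have $g_{s,k}\ge c$ for all $k\ge n$ with $\sum_{j=n}^{k-1}\alpha_{s,j}\le c'$. Then $\sum_{k\ge n}\alpha_{s,k}g_{s,k}\ge cc'$ for infinitely many $n$, which is a contradiction.

Thus $g_{s,n}\to0$ and $e_{s,n}\to0$. By continuity, every limit point of $x_n$ satisfies Definition 2.1 with $u_\infty$ and $\lim\epsilon_n$. ∎

### A.3 Convergence in zero-sum games

Let $\rho=1/(20\Lambda)$. Admissibility, $\beta_n\le\beta^\star$ and Bernoulli's inequality give
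$$\frac{\varphi_{n+1}}{\varphi_n}\ge1-\frac{\rho}{n+1}\ge\Big(\frac n{n+1}\Big)^\rho .$$
Therefore
$$\varphi_k\le(n/k)^\rho\varphi_n\quad(n_0\le k\le n),\qquad\text{and}\qquad n^{-1/20}=O(\varphi_n).\tag{3}$$
By (H2), it follows that $1/(n\epsilon_n)=O(\varphi_n)$. Define the duality gaps
$$W_{s,n}=\max_{y^1}F^{\epsilon_n}_{s,u_n}(y^1,x^2_{s,n})-\min_{y^2}F^{\epsilon_n}_{s,u_n}(x^1_{s,n},y^2),$$
and set $W_n=\max_sW_{s,n}$ and $V_n=\|u_n-v^{\epsilon_n}\|$.

**Lemma A.4.** *There is $C$ such that*
$$V_{n+1}\le(1-(1-\delta)\gamma_n)V_n+\gamma_n(W_n+C\varphi_n),\tag{4}$$
$$\|u_{n+1}-u_n\|\le\gamma_n(2V_n+W_n+C\varphi_n),\tag{5}$$
$$N_{s,n+1}W_{s,n+1}\le N_{s,n}W_{s,n}+C\varphi_n+N_{s,n+1}\big(2\delta\|u_{n+1}-u_n\|+C\gamma_n\varphi_n\big).\tag{6}$$

*Proof.* Write $F=F^{\epsilon_n}_{s,u_n}$. We have $|F(x_{s,n})-\operatorname{val}F|\le W_n$ and $|\operatorname{val}F-v^{\epsilon_n}_s|\le\delta V_n$. Together with $\|v^{\epsilon_n}-v^{\epsilon_{n+1}}\|=O(\gamma_n\varphi_n)$, this gives (4) and (5).

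For (6), first suppose that $s_n=s$, and drop the indices of $b_{s,n}$ and $\alpha_{s,n}$. Let $y^1$ maximize $F(\cdot,x^2_{s,n+1})$ and let $y^2$ minimize $F(x^1_{s,n+1},\cdot)$. Since $F$ is concave-convex, the duality gap of $x_{s,n+1}$ in $F$ satisfies
$$F(y^1,x^2_{s,n+1})-F(x^1_{s,n+1},y^2)\le(1-\alpha)W_{s,n}+\alpha\big[F(y^1,b^2)-F(b^1,y^2)\big].\tag{7}$$
By Lemma A.1, $\|y^i-b^i\|=O(\xi_n+1/(n\epsilon_n))=O(\varphi_n)$. Moreover, $b^i=\operatorname{sbr}^i_{\epsilon_n}(q^i)$ for a bounded vector $q^i$, so
$$\epsilon_n\big(h^i(y^i)-h^i(b^i)\big)\le\langle b^i-y^i,q^i\rangle=O(\varphi_n).$$
The bracket in (7) equals
$$f_{s,u_n}(y^1,b^2)-f_{s,u_n}(b^1,y^2)+\sum_i\epsilon_n\big(h^i(y^i)-h^i(b^i)\big),$$
so it is at most $C\varphi_n$. Now multiply (7) by $N_{s,n+1}=1/\alpha$.

If $s_n\ne s$, then neither $x_s$ nor $N_s$ changes. In both cases, replacing $(u_n,\epsilon_n)$ by $(u_{n+1},\epsilon_{n+1})$ changes the duality gap by at most $2\delta\|u_{n+1}-u_n\|+2(\epsilon_n-\epsilon_{n+1})$. This proves (6). ∎

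**Lemma A.5.** $V_n+W_n=O(\varphi_n)$.

*Proof.* For a constant $M$ to be chosen, let $M'=2(M+C)/(1-\delta)$. We prove by induction that $W_n\le M\varphi_n$ and $V_n\le M'\varphi_n$. This holds at $n_0$ if $M$ is large. Suppose that it holds for $n_0\le k<n$. Below, $C_1$ and $C_2$ do not depend on $M$ or $n$.

By (4) and admissibility,
$$V_n\le M'\Big(1-\frac{1-\delta}2\gamma_{n-1}\Big)\varphi_{n-1}\le M'\varphi_n .$$
By (5), $\|u_{k+1}-u_k\|\le\gamma_k\varphi_k(M+C)(5-\delta)/(1-\delta)$. Since $\delta(5-\delta)\le4$ and $\beta_k\le\beta^\star$,
$$2\delta\|u_{k+1}-u_k\|+C\gamma_k\varphi_k\le\frac{8M+C_1}{10\Lambda}\cdot\frac{\varphi_k}{k+1}.$$
Summing (6) gives
$$W_{s,n}\le\frac{N_{s,n_0}W_{s,n_0}+C\sum_{k=n_0}^{n-1}\varphi_k}{N_{s,n}}+\frac{8M+C_1}{10\Lambda}\sum_{k=n_0}^{n-1}\frac{N_{s,k+1}}{N_{s,n}}\,\frac{\varphi_k}{k+1}.$$
The first term is $O(\varphi_n)$ by (3). In the second, $N_{s,k+1}/N_{s,n}\le1.01\min(1,(k+1)/(\kappa n))$. Using (3) and comparing with the integral of a decreasing function, the last sum is at most $1.01\varphi_n$ times
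$$\int_0^1\min\Big(\frac1t,\frac1\kappa\Big)t^{-\rho}\,dt\le\kappa^{-\rho}\Big(\frac1{1-\rho}+\log\frac1\kappa\Big)\le\frac{e^{1/20}}{0.95}\Lambda\le1.11\Lambda .$$
Since $0.8\times1.01\times1.11<0.9$, we obtain $W_n\le(0.9M+C_2)\varphi_n$. Taking $M\ge10C_2$ closes the induction. ∎

*Proof of Theorem 4.1(ii).* Lemma A.5 gives the bound on $u_n$. Lemma A.2 applies with $t=2V_n+W_n+\epsilon_n$ and gives the bound on $\operatorname{gap}(x_n)$.

Let $F^*=F^{\epsilon_n}_{s,v^{\epsilon_n}}$ and $x^*=x^{\epsilon_n}_s$. By Lemma A.1,
$$c\,\epsilon_n\|x_{s,n}-x^*\|^2\le F^*(x^{*1},x^2_{s,n})-F^*(x^1_{s,n},x^{*2})\le W_n+2V_n .$$
The same lemma shows that the exact smooth best-response to $x_{s,n}$ is within $O(\sqrt{W_n/\epsilon_n})$ of $x_{s,n}$ and within $O(\xi_n)$ of $b_{s,n}$. This proves (1). ∎

## B Convergence of the learning procedures

### B.1 Noise and visits

**Lemma B.1.** *A martingale whose increments have uniformly bounded conditional variances is almost surely $O(n^{0.51})$. In a $\kappa$-ergodic game, almost surely, $N_{s,n}-N_{s,m}\ge\kappa(n-m)-O(n^{0.51})$ uniformly in $m\le n$.*

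*Proof.* If $X_k$ are the increments, then $\sum_kX_k/k^{0.51}$ is bounded in $L^2$ and so converges. Kronecker's lemma gives the first claim. For the second, apply the first to the numbers of visits in successive blocks of $T$ stages, centered by their conditional means. These means are at least $\kappa T$. ∎

### B.2 Observed actions

Let $\bar x_{s,n}$ be the average of $b_{s,k}$ over the stages $k<n$ with $s_k=s$.

**Lemma B.2.** *Under (H2) and (H3), almost surely, $\|x_n-\bar x_n\|=O(n^{-0.49})$ and $(\bar x_n,u_n,b_n)$ solves (SBR) with error $\xi_n=n^{-3/20}$.*

*Proof.* The process $N_{s,n}(x_{s,n}-\bar x_{s,n})$ is a martingale with bounded increments, so Lemma B.1 gives the first claim. The second line of (SBR) holds by the definition of $\bar x$.

*Boundedness.* Fix $(s,a)$, and let $m_k$ count its occurrences up to and including stage $k$. The sum of $(R^1_k-r_s(a))/m_k$ over these occurrences is a martingale bounded in $L^2$. By Kronecker's lemma, the estimate of $r_s(a)$ converges, whether it is sampled finitely or infinitely often. Hence, for large $n$,
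$$\|u_{n+1}\|\le(1-(1-\delta)\gamma_n)\|u_n\|+C\gamma_n .$$
So $u_n$ and $\hat f_{s,n}$ are bounded, and (H3) applies along the path for some $B$.

*Estimates.* By (H3) and Lemma B.1, each pair $(s,a)$ is sampled at least
$$c_Bn^{-1/5}N_{s,n}-O(n^{0.51})\ge cn^{4/5}$$
times before stage $n$, for large $n$. Lemma B.1 then gives $\hat f_{s,n}-f_{s,u_n}=O(n^{-0.29})$.

*Regularizer.* By (H3), every coordinate of $\bar x^i_{s,n}$ is at least $c_Bn^{-1/5}$. Write $y=x^i_{s,n}$ and $\bar y=\bar x^i_{s,n}$. Then $|y-\bar y|\le t\bar y$ coordinatewise, for some positive $t=O(n^{-0.29})$. The points $p^\pm=\bar y\pm(y-\bar y)/t$ lie in the simplex, and
$$y=(1-t)\bar y+tp^+,\qquad\bar y=\frac{y+tp^-}{1+t}.$$
Concavity and $0\le h^i\le1$ give $|h^i(y)-h^i(\bar y)|\le t$.

All errors in the first and third lines of (SBR) are thus $O(n^{-1/4})$. By (H2), this is $O(\epsilon_n\xi_n)$. ∎

*Proof of Theorems 3.1 and 3.2.* We have $\sum_n\xi_n/n<\infty$. In the zero-sum case, $\xi_n=O(\varphi_n)$ by (3). Apply Theorem 4.1 to $\bar x_n$. The conclusions pass to $x_n$, because $\|x_n-\bar x_n\|=O(n^{-0.49})$ and the hypotheses of Lemma A.2 are Lipschitz in $x$.

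For (a) and (b), take $\varphi_n=\prod_{k<n}(1-\frac{1-\delta}2\gamma_k)$. This is of order $n^{-\beta(1-\delta)/2}$, with $\beta(1-\delta)/2\le1/20$. For (c), take $\varphi_n=1/\log(n+3)$. Then $\varphi_n/\epsilon_n\to0$, and $\operatorname{gap}(x^{\epsilon_n})=O(\epsilon_n)$ by Lemma A.2. ∎

**Remark 2.** BL also allow regularizers that are not separable. For constant $\epsilon$, the convergence in Theorem 3.2(a), without its rate, holds for any continuous, strictly concave-convex $h$ whose smooth best-responses have full support.

Indeed, (H3) holds by compactness. By uniform continuity, the error in the update of $u$ is $o(1)$, and $b^i_{s,n}$ is an $o(1)$-maximizer against $\bar x^{-i}_{s,n}$. Maximizers are unique, so compactness gives $\|y^i-b^i\|\to0$ in (7), and the bracket there is $o(1)$. Since $\sum_n\gamma_n=\infty$, these errors are dominated by an admissible rate tending to zero. Lemmas A.4 and A.5 then give $V_n+W_n\to0$.

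### B.3 Unobserved actions

Write $f^i_{s,u}=\sigma^if_{s,\sigma^iu}$ for player $i$'s own auxiliary payoff, and let $b^i_{s,n}=\operatorname{sbr}^i_{\epsilon_n}(q^i_{s,n})$.

**Lemma B.3.** *Under (PFP), almost surely, $(x_n,u^1_n,b_n)$ solves (SBR) with error $\xi_n=\epsilon_n$.*

*Proof.* Fix $i,s,a^i$. Let $J$ be the set of stages over which $q^i_{s,n}(a^i)$ is averaged. At each visit to $s$ before stage $n$, action $a^i$ has probability at least $\epsilon_n^2/|A^i|$. Lemma B.1 therefore gives $|J|\ge c\,\epsilon_n^2n^{3/4}$ for large $n$.

The actions are independent given $\mathcal F_k$, so
$$1_{\{s_k=s,\,a^i_k=a^i\}}\big(R^i_k-r^i_s(a^i,\pi^{-i}_{s,k})\big)$$
is a martingale difference. The same holds with $1_{\{s_{k+1}=s'\}}$ and $P_{ss'}$ in place of $R^i_k$ and $r^i_s$. For $k\in J$, we have
$$\|\pi_{s,k}-x_{s,n}\|=O(\epsilon_n^2+n^{-1/4})=O(\epsilon_n^2).$$
So the empirical reward and transition over $J$ differ from $r^i_s(a^i,x^{-i}_{s,n})$ and $P_s(a^i,x^{-i}_{s,n})$ by $O(\epsilon_n^2+n^{0.51}/|J|)=O(\epsilon_n^2)$.

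As in Lemma B.2, it follows that $u^i_n$ is bounded. Consequently,
$$q^i_{s,n}=f^i_{s,u^i_n}(\cdot,x^{-i}_{s,n})+O(\epsilon_n^2),$$
$$u^i_{s,n+1}=u^i_{s,n}+\gamma_n\big(f^i_{s,u^i_n}(x_{s,n})-u^i_{s,n}+O(\epsilon_n^2)\big).$$
The disagreement $t_n=\|u^i_n-\sigma^iu^1_n\|$ thus satisfies
$$t_{n+1}\le(1-(1-\delta)\gamma_n)t_n+C\gamma_n\epsilon_n^2 .$$
For large $n$, $\epsilon_{n+1}^2\ge(1-\frac{1-\delta}2\gamma_n)\epsilon_n^2$, so induction gives $t_n=O(\epsilon_n^2)$. This proves the first line of (SBR). The second is the definition of $x_n$. The third holds because $F^{\epsilon_n}-f=O(\epsilon_n)$. ∎

*Proof of Theorem 3.4.* Hypothesis (H2) holds, $\sum_n\epsilon_n/n<\infty$ and $\beta_n\to0$. The rate $\varphi_n=\epsilon_n$ is admissible, since $\epsilon_n-\epsilon_{n+1}$ is of order $n^{-1}(\log n)^{-3}$ and $\gamma_n\epsilon_n$ is of order $n^{-1}(\log n)^{-5/2}$. Apply Theorem 4.1, and use $\|\pi_n-x_n\|\le\epsilon_n^2$. ∎

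## C Non-convergence of smooth fictitious play in zero-sum stochastic games

### C.1 The game

Let $\omega=10^{-3}$ and $\theta=10^{-6}$. For $\eta\in(0,1/100]$, set
$$\mu=\frac{\eta^2}{64},\qquad R=\Big\lceil\frac4{\omega\mu}\Big\rceil,\qquad Q=2e^{5/(\eta\beta)},\qquad\nu=\frac{\omega\mu\eta}{40Q},\qquad\delta=\frac{1-\eta}{1-\eta/2}.$$
Choose $\eta$ small enough that $\eta\beta\log R\le10^{-5}$.

The states are $\mathsf H,\mathsf D,\mathsf G,\mathsf E$, and the actions are $0$ and $1$. From every state, the play jumps to each of $\mathsf D,\mathsf G,\mathsf E$ with probability $\nu$, and to $\mathsf H$ with probability $\eta/2-3\nu\ge\eta/4$. With the remaining probability $1-\eta/2$, it moves according to the table, where $\lambda=0.495(1-\eta)$.

| State | $(1-\delta)r_s(a)$ | Move |
|---|---|---|
| $\mathsf E$ | $0$ | stay |
| $\mathsf G$ | $\eta(a^2-a^1)$ | to $\mathsf E$ with probability $8\eta(1-a^1)(1-a^2)/(1-\eta)$, otherwise stay |
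| $\mathsf D$ | $0$ | to $\mathsf G$ with probability $99\eta/(1-\eta)$, otherwise stay |
| $\mathsf H$ | $\lambda(a^2-a^1)/2$ | to $\mathsf D$ with probability $(a^1+a^2)/2$, otherwise to $\mathsf E$ |

The game is $\nu$-ergodic with $T=1$. If $\beta\le10^{-5}$, we may take $\eta=1/100$. Then $\delta=198/199$ and $\Lambda\le31+500/\beta\le501/\beta$.

Put $z=u_{\mathsf G}-u_{\mathsf E}$ and $d=(u_{\mathsf D}-u_{\mathsf E})/0.99$. The jumps contribute equally at all states, and $\delta(1-\eta/2)=1-\eta$. Hence
$$
\begin{aligned}
f_{\mathsf G,u}(a)-f_{\mathsf E,u}&=z+\eta\big[a^2-a^1-z-8(1-a^1)(1-a^2)z\big],\\
f_{\mathsf D,u}-f_{\mathsf E,u}&=0.99\,\big[d+100\eta(z-d)\big],\\
f_{\mathsf H,u}(a)-f_{\mathsf E,u}&=\lambda\big[a^1(d-\tfrac12)+a^2(d+\tfrac12)\big].
\end{aligned}\tag{8}
$$
These formulas are symmetric under exchanging the players and changing all signs.

The value of the first line is a contraction in $z$, with fixed point $z=0$. At $z=0$, action $0$ is strictly dominant at $\mathsf G$ for both players. So every stationary Nash equilibrium plays $(0,0)$ at $\mathsf G$.

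Multiplying the rewards by a constant has the same effect as dividing $\epsilon_n$ and the initial values by it. We may therefore assume that $\epsilon_n\le\zeta:=\nu\eta\theta/20$. Call stage $n$ *accurate* if $\|\hat f_{s,n}-f_{s,u_n}\|\le\zeta$ for all $s$. Under (SFP), every stage is accurate.

### C.2 Regularity of trajectories

Let $p^i_n$ be the empirical frequency of action $1$ for player $i$ at $\mathsf G$. Define the time $\tau_n=\eta\sum_{k<n}\gamma_k$. For large $m\le n$,
$$\eta\beta\log\frac n{2m}\le\tau_n-\tau_m\le2\eta\beta\log\frac nm .$$
Thus
$$\tau_{R^2m}-\tau_m\le4\cdot10^{-5},\qquad\text{and}\qquad\tau_n-\tau_m\le5\ \Rightarrow\ n\le Qm.\tag{9}$$

Interpolate $z_n$ and $d_n$ affinely in $\tau$, and keep $p^i$ constant between stages. The rewards are noiseless, so $u_n$ is bounded by a deterministic constant. At large accurate stages, (8) gives, for any actions played,
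$$\dot z=p^2-p^1-z-8(1-p^1)(1-p^2)z+e_1,\qquad\dot d=100(z-d)+e_2,\tag{10}$$
with $|e_1|,|e_2|\le10^{-3}$.

Put $w=z-d$. Under (10), the set $\{|z|\le1.01\}$ is eventually entered and never left, and $|\dot z|\le10.1$ on it. Since $\dot w=\dot z-100w-e_2$, the same is true of the region
$$|z|\le1.01,\quad|w|\le0.11.\tag{11}$$
In this region, $|\dot d|\le12$ and $|\dot w|\le22$.

**Lemma C.1.** *At an accurate stage, the following actions have probability at most $\nu$:*

1. *at $\mathsf G$, action $1$ of player 1, if $z\le-1/4$;*
2. *at $\mathsf G$, action $0$ of player 2, if $z\le-1/4$ and $p^1\le\omega$;*
3. *at $\mathsf H$, action $0$ of player 2, if $d\le-1/2-\theta$;*
4. *at $\mathsf H$, action $1$ of either player, if $|d|\le1/2-\theta$.*

*Proof.* At $\mathsf G$, the gain from action $1$ is $\eta[-1+8(1-p^2)z]$ for player 1 and $\eta[-1-8(1-p^1)z]$ for player 2. The gains at $\mathsf H$ can be read from (8). In each case, the stated action is worse than the other by at least $\eta\theta/4$ under $f$, and so by at least $\eta\theta/8$ under $\hat f$. Since $0\le h^i\le1$, its probability times this loss is at most $\epsilon_n\le\zeta$. ∎

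### C.3 An event of positive probability

Say that a *negative episode* starts at $m$ if $d_n\le-1/2-\theta$ for all $m\le n\le R^2m$. Define a *positive episode* symmetrically.

**Lemma C.2.** *For arbitrarily large $n_0$, the following hold together with positive probability.*

- *All stages $n\ge n_0$ are accurate and satisfy (11), and a negative episode starts at $n_0$.*
- *For $n_0\le m\le n$, the number $K_s$ of visits to $s$ in $[m,n)$ differs from $\sum_{k=m}^{n-1}\mathbb P(s_{k+1}=s\mid\mathcal F_k)$ by at most $3\nu n$.*
- *For $n_0\le m\le n$, an action that has probability at most $\nu$ at $\mathsf G$ throughout $[m,n)$ is played there at most $3\nu n$ times in $[m,n)$.*

*Proof.* Consider an auxiliary play in which, independently at each stage, player 1 chooses $1$ with probability $1-\omega/2$ and player 2 chooses $1$ with probability $\omega/2$. Compute $u_n$ and the estimates from this play by the usual formulas.

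Almost surely, all pairs $(s,a)$ are sampled infinitely often, the estimates converge to the true model, and eventually $p^1\ge1-\omega$ and $p^2\le\omega$. Then (11) eventually holds, and (10) gives $\dot z\le-0.98-z$. So eventually $d\le-0.8$.

Hence there are finite histories of arbitrarily large length $n_0$ at whose end (11) holds and $d\le-0.8$. We may also require arbitrarily many samples of each pair and arbitrarily small estimation errors. Such a history has positive probability under (SFP) and (MFP), since all actions and transitions do. Condition on it.

Consider the six martingales started at $n_0$ with increments
$$1_{\{s_{k+1}=s\}}-\mathbb P(s_{k+1}=s\mid\mathcal F_k)\qquad\text{and}\qquad1_{\{s_k=\mathsf G\}}\big(a^i_k-b^i_{\mathsf G,k}(1)\big).$$
By the Azuma–Hoeffding inequality and a union bound, they are all at most $\nu n$ in absolute value for every $n\ge n_0$, with probability tending to $1$ as $n_0\to\infty$. For $n_0\ge1/\nu$, this gives the last two items.

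The successive new transitions from a pair $(s,a)$ are i.i.d. Suppose that $\ell$ samples are already available. By Hoeffding's inequality, the centered sum of the next $j$ indicators of a given state exceeds $t(\ell+j)$ in absolute value, for some $j$, with probability at most $2\sum_je^{-2t^2(\ell+j)}$. This tends to $0$ as $\ell\to\infty$, for each $t>0$. So all later stages are accurate with probability close to $1$.

Then (11) persists. By (9) and $|\dot d|\le12$, a negative episode starts at $n_0$. ∎

From now on we work on this event. We take $n_0$ large enough for (9) and (10) to hold, and for $12\eta\gamma_{n_0}\le\theta$.

### C.4 The cycle

**Lemma C.3 (Beliefs are refreshed).** *If a negative episode starts at $m\ge n_0$, then at stage $m'=R^2m$,*
$$N_{\mathsf G,m'}\ge\mu m',\qquad p^1_{m'}\le\omega/2,\qquad1-p^2_{m'}\le\omega/2 .$$

*Proof.* The play moves to $\mathsf H$ with probability at least $\eta/4$ from every state. During the episode, it moves from $\mathsf H$ to $\mathsf D$ with probability at least $1/4$, by Lemma C.1(3). It moves from $\mathsf D$ to $\mathsf G$ with probability at least $\eta$.

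Let $Rm\le n\le m'$. Applying Lemma C.2 three times on $[m,n)$ gives
$$N_{\mathsf G,n}\ge\frac{\eta^2}{16}(n-m)-9\nu n\ge\mu n .$$
By (11), $z\le-1/4$ throughout the episode. By Lemma C.1(1), player 1 has played $1$ at $\mathsf G$ at most $m+3\nu n\le\omega\mu n/2$ times before stage $n$. Thus $p^1_n\le\omega/2$ on $[Rm,m']$.

Lemma C.1(2) now applies on that interval. So player 2 has played $0$ at $\mathsf G$ at most $Rm+3\nu m'\le\omega\mu m'/2$ times before stage $m'$. ∎

**Lemma C.4 (Beliefs stay frozen).** *In the setting of Lemma C.3, there is $n'>m'$ such that $d_{n'}\ge1/2-\theta$ and $\dot z\ge0.37$ on $[\tau_{m'},\tau_{n'}]$.*

*Proof.* Let $n'$ be the first stage after $m'$ at which $d_n\ge1/2-\theta$ or $\max(p^1_n,1-p^2_n)>\omega$. Until time $\tau_{n'}$ we have $d\le1/2$, hence $z\le0.61$. By (10),
$$\dot z\ge1-2\omega-0.61-8.08\,\omega-10^{-3}\ge0.37 .$$
Therefore $n'$ is finite and $\tau_{n'}-\tau_{m'}\le1.62/0.37<5$. By (9), $n'\le Qm'$.

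Since $z$ increases, $[m',n')$ splits into a first interval where $z\le-1/4$ and a second where $z>-1/4$. Either may be empty. Count, for each player, the actions at $\mathsf G$ that differ from the profile $(0,1)$. On the first interval there are at most $3\nu n'$ of them, by Lemma C.1(1) and (2).

On the second interval, $-0.36\le d<1/2-\theta$. Lemma C.1(4) gives
$$\mathbb P\big(s_{k+1}\in\{\mathsf D,\mathsf G\}\mid\mathcal F_k\big)\le3\nu+(1-\eta/2)\,1_{\{s_k\in\{\mathsf D,\mathsf G\}\}} .$$
By Lemma C.2, the number $K$ of visits to $\{\mathsf D,\mathsf G\}$ in this interval satisfies $K\le(1-\eta/2)K+9\nu n'$. So $K\le18\nu n'/\eta$.

In total, each player has at most
$$19\nu n'/\eta\le19\nu Qm'/\eta\le\omega\mu m'/2$$
such actions. With Lemma C.3, this gives $\max(p^1_{n'},1-p^2_{n'})\le\omega$. The definition of $n'$ then forces $d_{n'}\ge1/2-\theta$. ∎

**Lemma C.5 (The threshold is crossed).** *In the setting of Lemma C.4, a positive episode starts after $n'$.*

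*Proof.* Between $m'$ and $n'$, $d$ increases by at least $1$. Hence $\tau_{n'}-\tau_{m'}\ge1/12>0.08$. On this interval, $\dot w\ge0.36-100w$, so
$$w(\tau_{n'})\ge0.0036-0.1136\,e^{-8}\ge0.0035 .$$
Since $|\dot w|\le22$, we have $w\ge0.0013$ on $[\tau_{n'},\tau_{n'}+10^{-4}]$, whatever happens to the beliefs. By (10), $\dot d\ge0.1$ there. Hence
$$d\ge\tfrac12+\theta\quad\text{on }[\tau_{n'}+2\cdot10^{-5},\ \tau_{n'}+10^{-4}].$$
By (9), a positive episode starts at the first stage in this interval. ∎

*Proof of Theorem 3.3.* On the event of Lemma C.2, a negative episode starts at $n_0$. By Lemmas C.3–C.5 and their symmetric versions, negative and positive episodes then alternate forever. So $d_n$ exceeds $1/2$ and falls below $-1/2$ infinitely often, and $u_n$ does not converge.

By Lemma C.3, the beliefs at $\mathsf G$ come within $10^{-3}$ of both $(0,1)$ and $(1,0)$ infinitely often. Every stationary Nash equilibrium plays $(0,0)$ there. So $x_n$ converges neither to a point nor to the set of stationary Nash equilibria. ∎
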